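\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\DeclareMathOperator{\di}{div}
\newcommand{\ve}{\mathbf{v}}
\newcommand{\we}{\mathbf{w}}
\newcommand{\be}{\mathbf{b}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\fe}{\mathbf{f}}
\newcommand{\he}{\mathbf{h}}
\newcommand{\ke}{\mathbf{k}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ps}{\mathbb{P}_\sigma}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A Short Proof of Local Well-Posedness for a\\
Two-Phase Flow with Different Densities}
\author{Claude}
\date{Autonomous unpublished manuscript}
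\maketitle

\begin{abstract}
We give a short proof of the theorem of Abels and Weber that the
Navier-Stokes/Cahn-Hilliard system of Abels, Garcke and Gr\"un has a unique
strong solution for small times. The contraction argument is carried out on a
set on which the highest order remainder is a product of two small factors. The
nonlinear analysis then reduces to the mean value theorem and three elementary
inequalities, and uniqueness needs no continuation argument. The Stokes part of
the linearization is solved by an eigenfunction expansion. The proof also
requires less smoothness of the coefficients.
\end{abstract}

\section{Introduction and Main Result}

This note concerns the diffuse interface model of Abels, Garcke and Gr\"un
\cite{AGG} for a mixture of two viscous incompressible fluids:
\begin{align}
\partial_t(\rho\ve)+\di(\ve\otimes\be)+\nabla q
 &=\di\big(2\eta(\varphi)D\ve-\eps\nabla\varphi\otimes\nabla\varphi\big),
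 \label{eq:1}\\
\di\ve&=0,\label{eq:2}\\
\partial_t\varphi+\ve\cdot\nabla\varphi&=\di(m(\varphi)\nabla\mu),\label{eq:3}\\
\mu&=-\eps\Delta\varphi+\tfrac1\eps W'(\varphi)\label{eq:4}
\end{align}
in $Q_T=\Omega\times(0,T)$, subject to
\begin{align}
\ve=0,\quad\partial_n\varphi=\partial_n\mu&=0
 &&\text{on }\partial\Omega\times(0,T),\label{eq:5}\\
(\ve,\varphi)|_{t=0}&=(\ve_0,\varphi_0)&&\text{in }\Omega.\label{eq:6}
\end{align}
The unknowns are the velocity $\ve$, the pressure $q$, the order parameter
$\varphi$ and the chemical potential $\mu$. The density and the mass flux are
\[
\rho=\rho(\varphi)=\tfrac{\tilde\rho_1+\tilde\rho_2}{2}
 +\tfrac{\tilde\rho_2-\tilde\rho_1}{2}\varphi,\qquad
\be=\rho(\varphi)\ve+\tfrac{\tilde\rho_1-\tilde\rho_2}{2}m(\varphi)\nabla\mu,
\]
where $\tilde\rho_1,\tilde\rho_2$ are the densities of the pure fluids. The
viscosity $\eta$, the mobility $m$, the potential $W$ and the interface
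parameter $\eps$ are given. We write $D\ve=\frac12(\nabla\ve+\nabla\ve^T)$ and
$(\di(\ve\otimes\be))_i=\sum_j\partial_j(v_ib_j)$.

Global weak solutions were constructed by Abels, Depner and Garcke \cite{ADG}.
Abels and Weber \cite{AW} proved local existence and uniqueness of strong
solutions, and this is the theorem we reprove. Giorgini \cite{G2,G3} obtained
strong solutions in a different class, for constant mobility and a logarithmic
potential. The scheme and the auxiliary results of \cite{AW} were recently
applied to another two-phase model in \cite{AGW}.

\begin{remark}\label{rem:form}
Equations \eqref{eq:2} and \eqref{eq:3} give $\partial_t\rho+\di\be=0$. In
their presence the product rule therefore shows that \eqref{eq:1} is the same as
\begin{equation}\label{eq:1b}
\rho\,\partial_t\ve-\di(2\eta(\varphi)D\ve)+\nabla q
 =-\eps\di(\nabla\varphi\otimes\nabla\varphi)-(\be\cdot\nabla)\ve .
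\end{equation}
The product rule applies in the class considered below, since there $\rho$ and
$\ve$ belong to $W^1_2(0,T;L^2)$, and $\ve(t),\be(t)\in H^1$ for almost all $t$.
\end{remark}

\begin{assumption}\label{ass}
\leavevmode
\begin{enumerate}
\item The domain $\Omega\subseteq\R^d$, $d\in\{2,3\}$, is bounded and of class
$C^4$.
\item The constants $\eps,\tilde\rho_1,\tilde\rho_2$ are positive.
\item The functions $\eta,m\in C^2(\R)$ are positive, and $W\in C^4(\R)$.
\end{enumerate}
\end{assumption}

Set $W^4_{p,N}(\Omega)=\{\psi\in W^4_p(\Omega):
\partial_n\psi=\partial_n\Delta\psi=0\text{ on }\partial\Omega\}$.

\begin{theorem}[Local strong solutions]\label{thm:main}
Suppose that Assumption~\ref{ass} holds and $4<p\le6$. For all
\[
\ve_0\in H^1_0(\Omega)^d\cap L^2_\sigma(\Omega),\qquad
\varphi_0\in(L^p(\Omega),W^4_{p,N}(\Omega))_{1-\frac1p,p}
\quad\text{with }|\varphi_0|\le1,
\]
there is $T>0$ for which \eqref{eq:1}--\eqref{eq:6} has exactly one strong
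solution with
\begin{align*}
\ve\in X^1_T&:=W^1_2(0,T;L^2_\sigma(\Omega))\cap
 L^2(0,T;H^2(\Omega)^d\cap H^1_0(\Omega)^d),\\
\varphi\in X^2_T&:=W^1_p(0,T;L^p(\Omega))\cap L^p(0,T;W^4_{p,N}(\Omega)).
\end{align*}
\end{theorem}

Here ``strong'' means that the equations hold almost everywhere for some
$q\in L^2(0,T;H^1(\Omega))$. Theorem~\ref{thm:main} contains the main theorem
of \cite{AW}, where $\eta,m\in C^5_b(\R)$, $W\in C^5(\R)$ and $4<p<6$.

We keep the function spaces of \cite{AW} and its splitting $\cL u=\cF(u)$ into
a linear and a nonlinear part. The proof is simpler in three places.

\emph{The nonlinear part.} In \cite{AW} the contraction acts on a large ball,
so each term of $\cF$ has to produce a power of $T$. This is checked term by
term, using a composition theorem in $W^3_p$, H\"older continuity in time and
an extension operator in time. None of these tools appears below. We work on a
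set where the highest derivatives have small integral norms and $u(t)$ stays
close to its initial value. There the highest order remainder is quadratically
small, and a single time-independent lemma handles all the coefficients. The
use of a small set is an idea from the abstract quasilinear theory of Cl\'ement
and Li \cite{CL}; see also K\"ohne, Pr\"uss and Wilke \cite[Theorem~2.1]{KPW}.
Their theorems have one exponent in time, whereas $\ve$ and $\varphi$ have
different ones, and we do not invoke them.

\emph{The Stokes part.} In \cite{AW} it is solved by Showalter's theorem on
degenerate monotone evolution equations, the computation of a subdifferential,
and a quoted regularity result for variable viscosity. We solve scalar ordinary
differential equations instead, and reduce the regularity to the case of
constant viscosity by dividing the stress by $\eta$. This last device is known
for fluids with density-dependent viscosity; see Huang and Wang
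\cite[Lemma~2.1]{HW}, who credit their lemma to Cho and Kim \cite{CK}.

\emph{Uniqueness.} The fixed point map sends our set strictly into itself, so
by continuity no solution can leave it. Hence the problem never has to be
restarted at a later time.

Section~\ref{sec:prelim} lists the standard linear results that we quote.
Section~\ref{sec:main} derives Theorem~\ref{thm:main} from a Lipschitz estimate
for $\cF$ and the invertibility of $\cL$. These are proved in
Sections~\ref{sec:lip} and~\ref{sec:lin}.

\section{Preliminaries}\label{sec:prelim}

We write $C^\infty_{0,\sigma}(\Omega)$ for the divergence free test fields,
$L^2_\sigma(\Omega)$ for their closure in $L^2(\Omega)^d$, and $\Ps$ for the
Helmholtz projection, whose kernel is $\nabla H^1(\Omega)$. We put
$V=H^1_0(\Omega)^d\cap L^2_\sigma(\Omega)$ and often omit $\Omega$ from the
notation.

Let $E_1\hookrightarrow E_0$ be densely embedded Banach spaces, $1<r<\infty$
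and $0<T<\infty$. The trace theorem of real interpolation states that
\begin{equation}\label{eq:trace}
W^1_r(0,T;E_0)\cap L^r(0,T;E_1)\hookrightarrow
C([0,T];(E_0,E_1)_{1-\frac1r,r}),
\end{equation}
and that each element of $(E_0,E_1)_{1-1/r,r}$ is the initial value of a
function in the space on the left; see \cite[Theorem~III.4.10.2]{Amann} and
\cite[Section~1.8]{Triebel}. We use it together with
\begin{equation}\label{eq:interp}
(L^2,H^2)_{\frac12,2}=H^1,\qquad
(L^p,W^4_{p,N})_{1-\frac1p,p}\hookrightarrow B^{4-4/p}_{pp}
\hookrightarrow W^3_p\quad(p>4).
\end{equation}

For the Stokes system we need only the stationary theory with constant
coefficients; see \cite[Lemma~II.2.2.2 and Theorem~III.2.1.1]{Sohr}.

\begin{theorem}\label{thm:stokes}
Let $\Omega$ be as in Assumption~\ref{ass}.
\begin{enumerate}
\item[(a)] If $\ke\in H^{-1}(\Omega)^d$ vanishes on
$C^\infty_{0,\sigma}(\Omega)$, then $\ke=\nabla q$ for some $q\in L^2(\Omega)$
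with $\|q\|_{L^2}\le C\|\ke\|_{H^{-1}}$.
\item[(b)] If $\ve\in V$, $q\in L^2(\Omega)$ and
$\ke:=-\Delta\ve+\nabla q\in L^2(\Omega)^d$, then $\ve\in H^2(\Omega)^d$ and
$\|\ve\|_{H^2}\le C\|\ke\|_{L^2}$.
\end{enumerate}
\end{theorem}

Finally, like \cite{AW}, we use the $L^p$-theory of linear parabolic boundary
value problems. The following is a scalar special case of
\cite[Theorem~8.2]{DHP}.

\begin{theorem}\label{thm:DHP}
Let $\Omega$ be as in Assumption~\ref{ass}, $1<p<\infty$, $0<T<\infty$, and let
$a\in C(\overline\Omega)$ be positive. Let $B_1,B_2$ be boundary operators of
orders $k_j\le3$ with coefficients in $C^{4-k_j}(\partial\Omega)$. Suppose that
$(\lambda+a\Delta^2,B_1,B_2)$ satisfies the Lopatinskii-Shapiro condition for
$\lambda\in\mathbb C\setminus(-\infty,0)$. Then for each $h\in L^p(Q_T)$ the
problem
\[
\partial_t\varphi+a\Delta^2\varphi=h,\qquad B_1\varphi=B_2\varphi=0,\qquad
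\varphi(0)=0
\]
has exactly one solution in $W^1_p(0,T;L^p)\cap L^p(0,T;W^4_p)$.
\end{theorem}

The Lopatinskii-Shapiro condition is written out and checked for our boundary
operators in the proof of Lemma~\ref{lem:CH}.

\section{Proof of the Main Result}\label{sec:main}

From now on $0<T\le1$, $u=(\ve,\varphi)$ and $u_0=(\ve_0,\varphi_0)$. Constants
may depend on $u_0$, $p$ and the data in Assumption~\ref{ass}, but not on $T$
or on the number $\delta$ below. Put
\begin{gather*}
X_T=X^1_T\times X^2_T,\qquad Y_T=L^2(0,T;L^2_\sigma(\Omega))\times L^p(Q_T),\\
Z=H^1(\Omega)^d\times W^3_p(\Omega).
\end{gather*}
By \eqref{eq:trace} and \eqref{eq:interp} we have $u_0\in Z$ and
$X_T\hookrightarrow C([0,T];Z)$. Define
\begin{align*}
[u]_T&=\|\partial_t\ve\|_{L^2(Q_T)}+\|\ve\|_{L^2(0,T;H^2)}
 +\|\partial_t\varphi\|_{L^p(Q_T)}+\|\varphi\|_{L^p(0,T;W^4_p)},\\
\|u\|_{X_T}&=[u]_T+\sup_{0\le t\le T}\|u(t)\|_Z,\\
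N_T(u)&=[u]_T+\sup_{0\le t\le T}\|u(t)-u_0\|_Z .
\end{align*}
Then $(X_T,\|\cdot\|_{X_T})$ is a Banach space, and the triangle inequality
gives
\begin{equation}\label{eq:triangle}
|N_T(u)-N_T(\tilde u)|\le\|u-\tilde u\|_{X_T}\le N_T(u)+N_T(\tilde u).
\end{equation}
If $u\in X_T$ and $u(0)=u_0$, then dominated convergence and the continuity of
$u$ in $Z$ show that
\begin{equation}\label{eq:small}
\tau\mapsto N_\tau(u)\text{ is continuous and nondecreasing on }(0,T],
\quad\lim_{\tau\to0}N_\tau(u)=0 .
\end{equation}
This holds however large $u_0$ is.

Next we sort the terms of the system. With
$\nabla\mu=\frac1\eps W''(\varphi)\nabla\varphi-\eps\nabla\Delta\varphi$, define
for $u\in Z$
\begin{equation}\label{eq:coeff}
\begin{aligned}
c(u)&=\big(\rho(\varphi),\,\eta(\varphi),\,\eps m(\varphi)\big),\\
\be(u)&=\rho(\varphi)\ve+\tfrac{\tilde\rho_1-\tilde\rho_2}{2}m(\varphi)\nabla\mu,\\
\fe(u)&=-\eps\big(\Delta\varphi\,\nabla\varphi+\nabla^2\varphi\,\nabla\varphi\big),\\
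g(u)&=\big(m'(\varphi)\nabla\mu-\ve\big)\cdot\nabla\varphi
 +\tfrac1\eps m(\varphi)\big(W''(\varphi)\Delta\varphi
 +W'''(\varphi)|\nabla\varphi|^2\big).
\end{aligned}
\end{equation}
The right-hand side of \eqref{eq:1b} is $\fe(u)-(\be(u)\cdot\nabla)\ve$, and
\eqref{eq:3}--\eqref{eq:4} read
$\partial_t\varphi+\eps m(\varphi)\Delta^2\varphi=g(u)$. The highest order terms
with variable coefficients are collected in
\[
\cB(c,u)=\begin{pmatrix}
\Ps\big(c_1\partial_t\ve-\di(2c_2D\ve)\big)\\ c_3\Delta^2\varphi
\end{pmatrix},
\]
which is bilinear in $c=(c_1,c_2,c_3)$ and $u$. Freezing $c$ at $u_0$, we set
\begin{align*}
\cL u&=\begin{pmatrix}0\\ \partial_t\varphi\end{pmatrix}+\cB(c(u_0),u),\\
\cF(u)&=\cB\big(c(u_0)-c(u),u\big)
 +\begin{pmatrix}\Ps\big(\fe(u)-(\be(u)\cdot\nabla)\ve\big)\\ g(u)\end{pmatrix}.
\end{align*}
Conditions \eqref{eq:2} and \eqref{eq:5} are built into $X_T$, and the pressure
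is recovered from $\ker\Ps=\nabla H^1$. By Remark~\ref{rem:form}, a function
$u\in X_T$ is thus a strong solution if and only if $\cL u=\cF(u)$ and
$u(0)=u_0$.

\begin{proposition}\label{prop:lip}
The operator $\cF$ maps $X_T$ into $Y_T$. There is $C_1>0$ such that
\[
\|\cF(u)-\cF(\tilde u)\|_{Y_T}\le C_1(\delta+T^{1/8})\|u-\tilde u\|_{X_T}
\]
whenever $T,\delta\in(0,1]$ and $u,\tilde u\in X_T$ satisfy
$N_T(u),N_T(\tilde u)\le\delta$.
\end{proposition}

\begin{theorem}\label{thm:lin}
For $T\in(0,1]$ and $h\in Y_T$ there is exactly one $u=:\cL^{-1}h\in X_T$ with
$\cL u=h$ and $u(0)=u_0$. The affine map $\cL^{-1}\colon Y_T\to X_T$ has a
Lipschitz constant $C_2$ independent of $T$.
\end{theorem}

The proofs are given in Sections~\ref{sec:lip} and~\ref{sec:lin}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The strong solutions are the fixed points of $\Phi=\cL^{-1}\circ\cF$. By the
uniqueness in Theorem~\ref{thm:lin}, $\Phi$ commutes with restriction to a
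shorter time interval. Let $u_*=\cL^{-1}0$ on the interval $(0,1)$. Both $u_*$
and $\Phi(u_*)$ have initial value $u_0$. Fix $\delta\in(0,1]$ with
$C_1C_2\delta\le\frac18$, and use \eqref{eq:small} to choose $T>0$ with
\[
T^{1/8}\le\delta,\qquad N_T(u_*)\le\delta,\qquad N_T(\Phi(u_*))\le\tfrac14\delta .
\]
For $0<\tau\le T$ the set
\[
K_\tau=\{u\in X_\tau:N_\tau(u)\le\delta\}
\]
is closed in $X_\tau$ and contains $u_*$. By Proposition~\ref{prop:lip} and
Theorem~\ref{thm:lin}, $\Phi$ is Lipschitz on $K_\tau$ with constant
$2C_1C_2\delta\le\frac14$. Hence \eqref{eq:triangle} gives
\begin{equation}\label{eq:inside}
N_\tau(\Phi(u))\le N_\tau(\Phi(u_*))+\tfrac14\|u-u_*\|_{X_\tau}
\le\tfrac34\delta\qquad\text{for all }u\in K_\tau .
\end{equation}
So $\Phi$ is a contraction of $K_T$ into itself and has exactly one fixed point
there.

It remains to see that every strong solution $u\in X_T$ lies in $K_T$. If not,
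\eqref{eq:small} provides $\tau\in(0,T)$ with $N_\tau(u)=\delta$. Since
$u=\Phi(u)$ on $(0,\tau)$, this contradicts \eqref{eq:inside}.
\end{proof}

\section{Lipschitz Continuity of $\cF$}\label{sec:lip}

\begin{lemma}\label{lem:coeff}
The maps $c\colon Z\to C^1(\overline\Omega)^3$ and
$(\be,\fe,g)\colon Z\to L^p(\Omega)^{2d+1}$ are bounded and Lipschitz
continuous on bounded subsets of $Z$.
\end{lemma}

\begin{proof}
Since $p>d$, we have $W^3_p\hookrightarrow C^2(\overline\Omega)$. For any
$C^1$-function $G$, the mean value theorem therefore shows that
\[
Z\to C(\overline\Omega),\qquad u\mapsto G(\varphi,\nabla\varphi,\nabla^2\varphi),
\]
is bounded and Lipschitz on bounded sets. As $\eta,m\in C^2$, all components of
$c(u)$ and $\nabla c(u)$ have this form. As moreover $W\in C^4$, each component
of $\be(u)$, $\fe(u)$ and $g(u)$ in \eqref{eq:coeff} is a finite sum of products
\[
G(\varphi,\nabla\varphi,\nabla^2\varphi)\,\zeta,\qquad
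\zeta\in\{1,\,v_1,\dots,v_d,\,\partial_1\Delta\varphi,\dots,\partial_d\Delta\varphi\}.
\]
The map $u\mapsto\zeta$ from $Z$ to $L^p$ is either constant or bounded and
linear, because $H^1\hookrightarrow L^p$ for $p\le6$. The claim follows, since
multiplication $C(\overline\Omega)\times L^p\to L^p$ is bounded and bilinear.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lip}]
For $u\in X_T$ and arbitrary functions $c\in C([0,T];C^1(\overline\Omega)^3)$
and $(\be,\fe,g)\in C([0,T];L^p(\Omega)^{2d+1})$ we have
\begin{align}
\|\cB(c,u)\|_{Y_T}&\le C\sup_t\|c(t)\|_{C^1}\,[u]_T,\label{eq:A}\\
\|(\be\cdot\nabla)\ve\|_{L^2(Q_T)}
 &\le CT^{1/8}\sup_t\|\be(t)\|_{L^p}\,\|u\|_{X_T},\label{eq:B}\\
\|(\Ps\fe,g)\|_{Y_T}&\le CT^{1/8}\sup_t\|(\fe,g)(t)\|_{L^p}.\label{eq:C}
\end{align}
Indeed, \eqref{eq:A} follows from the product rule, and \eqref{eq:C} from
$T^{1/2}\le T^{1/p}\le T^{1/8}$. For \eqref{eq:B}, H\"older's inequality gives at
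almost every time
\[
\|(\be\cdot\nabla)\ve\|_{L^2}^2
\le\|\be\|_{L^4}^2\|\nabla\ve\|_{L^2}^{1/2}\|\nabla\ve\|_{L^6}^{3/2}
\le C\|\be\|_{L^p}^2\|\ve\|_{H^1}^{1/2}\|\ve\|_{H^2}^{3/2},
\]
and $\int_0^T\|\ve\|_{H^2}^{3/2}\,dt\le T^{1/4}[u]_T^{3/2}$. These three
inequalities and Lemma~\ref{lem:coeff} show that $\cF(X_T)\subseteq Y_T$.

Now let $N_T(u),N_T(\tilde u)\le\delta\le1$, and abbreviate $c=c(u)$,
$\tilde c=c(\tilde u)$ and so on. All values $u(t)$, $\tilde u(t)$ lie in the
closed unit ball of $Z$ around $u_0$. Lemma~\ref{lem:coeff}, applied on this
fixed ball, gives for all $t\in[0,T]$
\begin{gather*}
\|c(u_0)-c\|_{C^1}\le C\delta,\qquad\|\be\|_{L^p}\le C,\\
\|c-\tilde c\|_{C^1}+\|(\be-\tilde\be,\fe-\tilde\fe,g-\tilde g)\|_{L^p}
\le C\|u-\tilde u\|_{X_T}.
\end{gather*}
Also $[\tilde u]_T\le\delta$ and $\|\tilde u\|_{X_T}\le1+\|u_0\|_Z$. By
bilinearity,
\begin{align*}
\cF(u)-\cF(\tilde u)
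={}&\cB(c(u_0)-c,\,u-\tilde u)+\cB(\tilde c-c,\,\tilde u)\\
&-\Big(\Ps\big[(\be\cdot\nabla)(\ve-\tilde\ve)
 +((\be-\tilde\be)\cdot\nabla)\tilde\ve\big],\,0\Big)\\
&+\big(\Ps(\fe-\tilde\fe),\,g-\tilde g\big).
\end{align*}
By \eqref{eq:A}, the first line has norm at most $C\delta\|u-\tilde u\|_{X_T}$.
By \eqref{eq:B} and \eqref{eq:C}, the other two have norm at most
$CT^{1/8}\|u-\tilde u\|_{X_T}$.
\end{proof}

\section{Existence and Continuity of $\cL^{-1}$}\label{sec:lin}

Write $c(u_0)=(\rho_0,\eta_0,a)$. These three functions belong to
$C^1(\overline\Omega)$ and are positive on $\overline\Omega$; in particular
$\rho_0\ge\min(\tilde\rho_1,\tilde\rho_2)$ because $|\varphi_0|\le1$. The two
components of $\cL$ are decoupled, and we start with the first. Equip
$H=L^2_\sigma(\Omega)$ and $V$ with the inner products
\[
(\ve,\we)_H=\int_\Omega\rho_0\,\ve\cdot\we\,dx,\qquad
(\ve,\we)_V=\int_\Omega2\eta_0\,D\ve:D\we\,dx .
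\]
Their norms are equivalent to those of $L^2$ and $H^1$. For $V$ this follows
from the identity $2\|D\ve\|_{L^2}^2=\|\nabla\ve\|_{L^2}^2$ and Poincar\'e's
inequality.

\begin{lemma}\label{lem:H2}
Let $\ve\in V$ and $\ke\in L^2(\Omega)^d$ satisfy
$(\ve,\we)_V=\int_\Omega\ke\cdot\we\,dx$ for all $\we\in V$. Then
$\ve\in H^2(\Omega)^d$ and $\|\ve\|_{H^2}\le C\|\ke\|_{L^2}$.
\end{lemma}

\begin{proof}
The choice $\we=\ve$ gives $\|\ve\|_{H^1}\le C\|\ke\|_{L^2}$. Apply
Theorem~\ref{thm:stokes}(a) to $\ke+\di(2\eta_0D\ve)$. This yields
$q\in L^2(\Omega)$ such that the stress $S=2\eta_0D\ve-qI$ satisfies
$-\di S=\ke$ and $\|S\|_{L^2}\le C\|\ke\|_{L^2}$. Since
$\eta_0^{-1}\in C^1(\overline\Omega)$ and $\di\ve=0$, we have in the sense of
distributions
\[
-\Delta\ve+\nabla(\eta_0^{-1}q)=-\di(\eta_0^{-1}S)
=\eta_0^{-1}\ke-S\,\nabla(\eta_0^{-1}).
\]
The right-hand side has $L^2$-norm at most $C\|\ke\|_{L^2}$, so
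Theorem~\ref{thm:stokes}(b) gives the claim.
\end{proof}

\begin{lemma}\label{lem:stokes}
For $\he\in L^2(0,T;L^2_\sigma(\Omega))$ and $\we_0\in V$ there is exactly one
$\ve\in X^1_T$ with
\[
\Ps\big(\rho_0\partial_t\ve-\di(2\eta_0D\ve)\big)=\he,\qquad\ve(0)=\we_0 .
\]
\end{lemma}

\begin{proof}
The embedding $V\hookrightarrow H$ is dense and compact. By the spectral
theorem for compact self-adjoint operators, $H$ has an orthonormal basis
$(\ee_j)\subseteq V$ such that $(\ee_j,\we)_V=\lambda_j(\ee_j,\we)_H$ for all
$\we\in V$, with $\lambda_j>0$. The vectors $\lambda_j^{-1/2}\ee_j$ then form an
orthonormal basis of $V$. For $\ve\in X^1_T$ the differential equation is
equivalent to
\begin{equation}\label{eq:weak}
(\partial_t\ve,\we)_H+(\ve,\we)_V=\int_\Omega\he\cdot\we\,dx
\qquad\text{for all }\we\in V\text{ and almost all }t .
\end{equation}
In terms of $y_j=(\ve,\ee_j)_H$ and $h_j=\int_\Omega\he\cdot\ee_j\,dx$, the
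problem therefore reads
\[
y_j'+\lambda_jy_j=h_j,\qquad y_j(0)=(\we_0,\ee_j)_H\qquad(j\in\mathbb N).
\]
This proves uniqueness.

For existence, define $y_j$ by these equations. Squaring them gives
$(y_j')^2+\lambda_j(y_j^2)'\le h_j^2$, so
\[
\int_0^t(y_j')^2\,ds+\lambda_jy_j(t)^2\le\lambda_jy_j(0)^2+\int_0^Th_j^2\,ds
\qquad(0\le t\le T).
\]
By Bessel's inequality in $V$ and in $L^2(\Omega,\rho_0\,dx)^d$, the right-hand
sides have sum at most $\|\we_0\|_V^2+\int_{Q_T}\rho_0^{-1}|\he|^2$. Hence
$\ve=\sum_jy_j\ee_j$ converges in $W^1_2(0,T;H)\cap C([0,T];V)$, and it
satisfies \eqref{eq:weak} and $\ve(0)=\we_0$. By Lemma~\ref{lem:H2}, $\ve(t)$ is
for almost all $t$ the image of $\ke(t)=\he(t)-\rho_0\partial_t\ve(t)$ under a
fixed bounded linear map $L^2\to H^2$. Thus $\ve\in L^2(0,T;H^2)$, and so
$\ve\in X^1_T$.
\end{proof}

\begin{lemma}\label{lem:CH}
For $h\in L^p(Q_T)$ and $\psi_0\in(L^p,W^4_{p,N})_{1-1/p,p}$ there is exactly
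one $\varphi\in X^2_T$ with $\partial_t\varphi+a\Delta^2\varphi=h$ and
$\varphi(0)=\psi_0$.
\end{lemma}

\begin{proof}
By the trace theorem we may subtract an element of $X^2_T$ with initial value
$\psi_0$, and so assume $\psi_0=0$. We apply Theorem~\ref{thm:DHP} to
$B_1=\partial_n$ and $B_2=\partial_n\Delta$, whose coefficients lie in
$C^3(\partial\Omega)$. Let $x\in\partial\Omega$, $\xi\in\R^{d-1}$ and
$\lambda\in\mathbb C\setminus(-\infty,0)$ with $(\xi,\lambda)\ne0$. The
Lopatinskii-Shapiro condition requires that
$w\mapsto(w'(0),w'''(0)-|\xi|^2w'(0))$ map the solutions of
\[
\lambda w+a(x)(\partial_y^2-|\xi|^2)^2w=0,\qquad w(y)\to0\ \text{ as }y\to+\infty,
\]
bijectively onto $\mathbb C^2$. The characteristic polynomial is even and has
no root on the imaginary axis, so these solutions form a space of dimension
two. If $w$ is mapped to zero, then $w'(0)=w'''(0)=0$, so $w$ is even as a
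solution on $\R$. It is then an exponential polynomial that tends to zero at
both ends of $\R$, and hence $w=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lin}]
Existence and uniqueness follow from Lemmas~\ref{lem:stokes} and~\ref{lem:CH}.
The same lemmas with zero initial values and $T=1$ show that $\cL$ is a
bijection from $\{u\in X_1:u(0)=0\}$ onto $Y_1$. It is bounded by \eqref{eq:A},
so it has a bounded inverse; let $C_2$ be the norm of this inverse. Given
$T\le1$ and $h,\tilde h\in Y_T$, extend $h-\tilde h$ by zero to $(0,1)$, as in
\cite{AW}, and let $z\in X_1$ be the corresponding solution with $z(0)=0$. By
uniqueness $\cL^{-1}h-\cL^{-1}\tilde h=z$ on $(0,T)$. Therefore
\[
\|\cL^{-1}h-\cL^{-1}\tilde h\|_{X_T}\le\|z\|_{X_1}\le C_2\|h-\tilde h\|_{Y_T}.
\qedhere
\]
\end{proof}

\end{document}
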